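\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wS}{\widetilde S}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ha}{Ha}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Sp}{Sp}

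\begin{document}

\title[K3 carpets in positive characteristic]{K3 carpets in positive characteristic and their smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study K3 carpets over an algebraically closed field of characteristic $p>0$, where all of them are projective. For every $p$, including $p=2$, we show that all K3 carpets on a rational surface with $K^2>0$ are smoothable with any polarization. For minimal rational surfaces we determine, for every embedding, whether the Hilbert point is smooth. The answer depends on the divisibility of the polarization by $p$, and it is different for $p\leq 3$. For odd $p$, we show that a surface without vector fields supports a smoothable K3 carpet if and only if it is a limit of quotients of K3 surfaces by non-symplectic involutions. The smoothable carpets then form a finite union of hyperplanes, or such a union together with a quadric, or the whole space of carpets. All three cases occur. In particular, the smoothing theorem for projective K3 carpets on Enriques surfaces fails in every odd characteristic.
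\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth projective surface with $H^1(\cO_S)=H^2(\cO_S)=0$. A K3 carpet on $S$ is a ribbon on $S$ with conormal bundle $K_S$. It has the invariants of a K3 surface, and it is given by a class $\xi\in H^1(\Omega_S)$. The question addressed in this article is which K3 carpets are limits of smooth K3 surfaces when the ground field has positive characteristic.

Over $\mathbb C$, Gallego and Purnaprajna smoothed the K3 carpets on rational normal scrolls (see \cite{GP}). Gallego, Gonz\'alez and Purnaprajna smoothed all projective K3 carpets on Enriques surfaces (see \cite{GGP}). Bangere, Mukherjee and Raychaudhury smoothed all projective K3 carpets on $\PP^2$ and on the Hirzebruch surfaces $\FF_e$ (see \cite{BMR}, Theorem 1.2). For embeddings by complete linear series, they also showed that the Hilbert point is smooth except when $e\geq 3$. These theorems have since been applied to the extendability of K3 surfaces in characteristic zero (see \cite{BM}, \cite{Mu}). In characteristic $p$, K3 carpets have been studied for their syzygies, in connection with Green's conjecture (see \cite{ES}, \cite{RS}).

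\smallskip

The smoothing problem is larger in characteristic $p$. Over $\mathbb C$ the projective carpets lie on countably many hyperplanes of $H^1(\Omega_S)$. In characteristic $p$ every carpet is projective, since $p$-th powers of line bundles always extend from $S$ to the carpet. Our first result extends the theorem of \cite{BMR} to all of these carpets, to all rational surfaces with $K^2>0$, and to embeddings by incomplete linear series.

\begin{theorem}\label{A}
(See Theorems \ref{rational} and \ref{hilbert}) Let $p$ be any prime. Let $\wS$ be a K3 carpet on a rational surface $S$ with $K_S^2>0$. Then $(\wS,L)$ is smoothable for every ample line bundle $L$ on $\wS$. Suppose moreover that $\wS\subset\PP^N$ with $H^1(\cO_{\wS}(1))=0$.
\begin{itemize}
\item[$(1)$] The carpet $\wS$ is smoothable inside $\PP^N$.
\item[$(2)$] For $p\geq5$, its Hilbert point is smooth if and only if $-K_S$ is nef and $\cO_S(1)$ is not divisible by $p$ in $\Pic(S)$.
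\item[$(3)$] For $p\leq 3$ and $S$ Frobenius split, its Hilbert point is smooth if and only if $-K_S$ is nef and $\cO_{\wS}(1)$ is not divisible by $p$ in $\Pic(\wS)$.
\end{itemize}
\end{theorem}

For $S=\PP^2$ or $\FF_e$, the vanishing of $H^1(\cO_{\wS}(1))$ and the Frobenius splitting are automatic, and $-K_{\FF_e}$ is nef exactly when $e\leq 2$. For example, the non-split carpet on $\PP^2$, which is not projective over $\mathbb C$, is projective and smoothable in characteristic $p$. For $p\geq 5$ its Hilbert point is singular in every embedding.

When $K_S^2\leq 0$, smoothability can depend on the class $\xi$. Let $\Sm(S)\subset H^1(\Omega_S)$ be the set of classes of smoothable K3 carpets. Put
\[
\Sp(S)=\{\xi : \xi\cdot c_1(M)=0\text{ for some }M\in\Pic(S)\setminus p\Pic(S)\},\qquad Q(S)=\{\xi:\xi^2=0\}.
\]
For the surfaces in the next two theorems, $\Sp(S)$ is the union of the finitely many $\FF_p$-rational hyperplanes whenever $\Sm(S)$ is non-empty. For odd $p$, a \emph{K3 quotient} is the quotient of a K3 surface by a non-symplectic involution. Let $\rho$ be the Picard number of $S$.

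\begin{theorem}\label{B}
(See Theorem \ref{classification}) Let $p$ be odd and assume $H^0(T_S)=0$. Then $S$ supports a smoothable K3 carpet if and only if $S$ is a limit of a K3 quotient. In that case $\rho\leq20$, and one of the following holds.
\begin{itemize}
\item[$(1)$] $\Sm(S)=\Sp(S)$.
\item[$(2)$] $\rho\leq 19$ and $\Sm(S)=H^1(\Omega_S)$.
\item[$(3)$] $\rho=20$ and $\Sm(S)=\Sp(S)\cup Q(S)$.
\end{itemize}
\end{theorem}

For Enriques surfaces, and for Coble surfaces with smooth anti-bicanonical curve, the Hasse invariant of the K3 cover decides among the three cases.

\begin{theorem}\label{C}
(See Corollary \ref{coble}) Let $p$ be odd, and let $S$ be a K3 quotient with $h^0(-2K_S)=1$ and K3 cover $X$. If $X$ is ordinary, then $(1)$ holds. If $X$ is not ordinary, then $(2)$ holds for $\rho\leq19$ and $(3)$ holds for $\rho=20$.
\end{theorem}

Thus a general K3 carpet on an Enriques surface with ordinary K3 cover is projective and not smoothable, in contrast with \cite{GGP}. It is nevertheless the reduction of a K3 surface of characteristic zero (Proposition \ref{mixed}).

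Theorem \ref{B} is not a classification in complete generality. For $K_S^2\leq0$ we do not treat $p=2$, and for surfaces with vector fields we prove only the ``if'' part. We also have no geometric test separating $(1)$ from $(2)$ for every $S$.

\smallskip

The passage between ribbons and deformations of double covers goes back to \cite{F}, \cite{GP} and \cite{Gon}. A version for curves over discrete valuation rings appears in \cite{PR}. In Section 3 we express the class of the limiting carpet through the formal Brauer group of \cite{AM}. In Section 4 we find that carpets outside $\Sp(S)$ come from torsion points of this formal group, and we locate these points using Ogus's description of the Hasse locus (see \cite{O}). Section 5 treats Hilbert points.

\subsection*{Convention} The field $k$ is algebraically closed of characteristic $p>0$, and $R=k[[t]]$. The letter $S$ denotes a smooth connected projective surface with $H^1(\cO_S)=H^2(\cO_S)=0$. Line bundles are written additively. Smoothings are projective and, except in Proposition \ref{mixed}, of equal characteristic.

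\section{Abstract and polarized K3 carpets}

This section collects what we need about line bundles on carpets and on their deformations.

\subsection{Ribbons and K3 carpets}

\begin{definition}
A K3 carpet on $S$ is a $k$-scheme $\wS$ with $\wS_{\rm red}=S$ such that the ideal of $S$ has square zero and is isomorphic to $K_S$.
\end{definition}

By \cite{BE}, K3 carpets are classified by the elements $\xi$ of $H^1(T_S\otimes K_S)=H^1(\Omega_S)$, up to non-zero scalars. We write $\wS_\xi$ for the carpet of class $\xi$. For $M\in\Pic(S)$ put $\xi(M)=\xi\cdot c_1(M)\in H^2(K_S)=k$. Up to sign, this is the coboundary of $M$ for the sequence $0\to K_S\to\cO_{\wS_\xi}^*\to\cO_S^*\to1$. Hence restriction identifies
\begin{equation}\label{pic}
\Pic(\wS_\xi)=\{M\in\Pic(S):\xi(M)=0\}\supset p\Pic(S).
\end{equation}
In particular $\wS_\xi$ is projective. Its dualizing sheaf is trivial on $S$, hence trivial. Moreover $V=\wS_\xi$ satisfies
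\begin{equation}\label{inv}
h^0(\cO_V)=h^2(\cO_V)=1,\qquad h^1(\cO_V)=0 .
\end{equation}

We call $S$ \emph{admissible} if it is rational, or if it is an Enriques surface and $p\neq2$. In that case $H^0(\Omega_S)=0$, we have $\rho=h^1(\Omega_S)=10-K_S^2$, and the intersection form on $\Pic(S)/p\Pic(S)$ is non-degenerate. Therefore $c_1$ induces an isomorphism $\Pic(S)\otimes k\cong H^1(\Omega_S)$, and $\xi$ is determined by the numbers $\xi(M)$.

\begin{lemma}\label{adm}
If $p\neq 2$ and $H^0(-2K_S)\neq0$, then $S$ is admissible.
\end{lemma}

\begin{proof}
If $2K_S$ is trivial, then $S$ is an Enriques surface because $\chi(\cO_S)=1$. Otherwise $H^0(2K_S)=0$, and $S$ is rational by the Castelnuovo--Zariski criterion.
\end{proof}

\subsection{Line bundles in deformations}

Let $V$ be a projective scheme of dimension two satisfying \eqref{inv}. Let $\cV$ be a formal deformation of $V$ over a complete Noetherian local ring $A$ with residue field $k$. For an Artin local $A$-algebra $C$ with residue field $k$, set
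\[
\Phi(C)=H^2(V,1+\fm_C\cO_{\cV_C}).
\]
The sheaves $1+\fm_C\cO_{\cV_C}$ are successive extensions of copies of $\cO_V$, so they have no $H^1$ and no $H^3$. By Schlessinger's criterion, $\Phi$ is a smooth one-dimensional formal group over $A$. It is the formal Brauer group of \cite{AM}. We fix a coordinate $x$ on it.

The coboundary maps $\Pic(V)\to\Phi(C)$ define a homomorphism
\[
\Pic(V)\longrightarrow(\fm_A,+_\Phi),\qquad M\longmapsto g_M,
\]
compatible with base change. The line bundle $M$ extends over $A/I$ if and only if $g_M\in I$, and the extension is then unique up to isomorphism.

Suppose that $pA=0$. Multiplication by $p$ on $\Phi$ is then a power series in $x^p$, so
\begin{equation}\label{psi}
g_{pM}=g_M^p\,\psi(g_M),\qquad \psi(x)\in A[[x]],\qquad \psi(x)\equiv\Ha \pmod{x^p}
\end{equation}
for some $\Ha\in A$. Since $(1+xb)^p=1+x^pb^p$, the element $\Ha$ is the matrix of Frobenius on $H^2(\cO_\cV)$, that is, the Hasse invariant. We call $V$ \emph{ordinary} if $\Ha$ is a unit.

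\begin{lemma}\label{torsion}
Let $A=R$, and suppose that $g_M\neq0$ and $g_{p^nM}=0$. Then $\psi(g_{p^jM})=0$ for some $j\geq 0$. In particular $\Ha\in(g_M^p)$.
\end{lemma}

\begin{proof}
Take the largest $j$ with $g_{p^jM}\neq0$ and apply \eqref{psi}. The last assertion holds because $g_M$ divides $g_{p^jM}$.
\end{proof}

\subsection{Smoothings and limits}

Let $L$ be an ample line bundle on a K3 carpet $\wS$. A \emph{smoothing} of $(\wS,L)$ is a flat projective $R$-scheme with special fibre $\wS$ and smooth generic fibre, to which $L$ extends. By \eqref{inv} and the uniqueness of extensions of line bundles, the generic fibre is a K3 surface. We call $\wS$ smoothable if $(\wS,L)$ has a smoothing for some $L$.

We say that $S$ is a \emph{limit} of $S'$ if some smooth projective $R$-scheme has special fibre $S$ and geometric generic fibre $S'$.

\begin{lemma}\label{closed}
\begin{itemize}
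\item[$(1)$] In a flat family of polarized K3 carpets over a Noetherian $k$-scheme, the points with smoothable geometric fibre form a closed set.
\item[$(2)$] Let $S$ be a limit of $S'$, both admissible. Then the natural map $\Pic(S)\to\Pic(S')$ is bijective modulo $p$. Let $\xi\in\Pic(S)\otimes k$, and let $L$ be ample on $S$ with $\xi(L)=0$. If $(\wS'_\xi,L)$ is smoothable, then so is $(\wS_\xi,L)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(1)$ Choose $m\gg0$ prime to $p$. Locally on the base, $|mL|$ maps the base to a Hilbert scheme. Multiplication by $m$ is an automorphism of $\Phi$, so $L$ extends to a deformation if and only if $mL$ does. Thus a fibre is smoothable if and only if its Hilbert point lies in the closure of the locus of smooth surfaces. The formation of this closure commutes with extension of the ground field.

$(2)$ Let $\mathcal S/R$ be the family. All line bundles on $S$ extend uniquely to $\mathcal S$. The resulting map preserves intersection numbers, so it is injective modulo $p$, and both sides have dimension $10-K_S^2$. The class $\xi$ extends to $H^1(\Omega_{\mathcal S/R})$ as a $k$-linear combination of Chern classes. This defines a flat family of carpets to which $L$ extends, and $(1)$ applies.
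\end{proof}

\section{K3 carpets and double covers}

We now translate the smoothing problem into a problem on deformations of double covers.

\begin{definition}
A $K$-trivial cover of $S$ is a finite flat morphism $\pi:X\to S$ of degree two such that $X$ is reduced and $\pi_*\cO_X/\cO_S\cong K_S$.
\end{definition}

Such an $X$ satisfies \eqref{inv} and has trivial dualizing sheaf, and $H^2(\cO_X)=H^2(K_S)$. If $X$ is smooth, it is a K3 surface. For odd $p$ the $K$-trivial covers are the surfaces $y^2=f$ with $0\neq f\in H^0(-2K_S)$, and $S$ is a K3 quotient exactly when one of them is smooth.

We regard the structure sheaf of a deformation of $X$ as a sheaf on $S$. For $M\in\Pic(S)$ we write $g_M$ instead of $g_{\pi^*M}$. A formal deformation over $R$ is a \emph{formal smoothing} if its Jacobian ideal, the second Fitting ideal of the relative differentials, contains a power of $t$. A formal smoothing that carries an ample line bundle algebraizes to a projective family with smooth generic fibre.

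Let $\cX$ be a formal deformation of $X$ over $R$. We say that $\pi$ \emph{extends to order $m$} if it extends to a morphism $\cX\otimes R/t^m\to S_m$, where $S_m$ is a deformation of $S$ over $R/t^m$. This always holds for $m=1$. Given such an extension, define a formal scheme $\cV$ by
\begin{equation}\label{pinch}
\cO_\cV=\cO_\cX\times_{\cO_\cX/t^m}\cO_{S_m}\subset\cO_\cX .
\end{equation}

\begin{lemma}\label{pinching}
In this situation the following hold.
\begin{itemize}
\item[$(1)$] $\cV$ is a formal deformation of a K3 carpet $\wS_\xi$, and there is $c\in k^*$ such that
\begin{equation}\label{lead}
g_M\equiv c\,t^m\xi(M)\pmod{t^{m+1}}\qquad\text{for all }M\in\Pic(S).
\end{equation}
\item[$(2)$] $M$ extends to $\cV$ if and only if $g_M=0$. Also $\cV$ is a formal smoothing if and only if $\cX$ is one.
\item[$(3)$] If $\xi=0$, the given extension of $\pi$ extends to order $m+1$.
\end{itemize}
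The same holds over any complete discrete valuation ring with uniformizer $t$ and residue field $k$.
\end{lemma}

\begin{proof}
$(1)$ On a small affine open set of $S$, lift $\cO_{S_m}$ to a complete, formally smooth $R$-algebra $P$. Lift the map $P\to\cO_\cX/t^m$ to $\cO_\cX$. Then
\begin{equation}\label{local}
\cO_\cX=P\oplus Py,\qquad \cO_\cV=P\oplus Pt^my .
\end{equation}
So $\cV$ is flat and $(t^my)^2\in t\cO_\cV$. Its special fibre is a ribbon on $S$. Multiplication by $t^m$ identifies $\cO_X/\cO_S\cong K_S$ with the conormal bundle of this ribbon.

Since $H^2(\cO_S)=0$, the bundle $M$ extends to a bundle $M_m$ on $S_m$. Lift the transition functions of $M_m$ to $\cO_\cV^*$. Their coboundary has the form $1+t^mb_{ijl}$ with $b_{ijl}\in\cO_\cX$. On $\cX$, the class of $b$ in $H^2(\cO_X)$ is the coefficient of $t^m$ in $g_M$, and the lower coefficients vanish. On the ribbon, the image of this class in $H^2(K_S)$ is the obstruction to extending $M$. This proves \eqref{lead}.

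$(2)$ An extension of $M$ to $\cV$ pulls back to $\cX$. Conversely, an extension of $\pi^*M$ to $\cX$ agrees modulo $t^m$ with the pullback of $M_m$, by uniqueness. The two bundles then patch over the fibre product \eqref{pinch}. The second assertion follows from $\cO_\cV[1/t]=\cO_\cX[1/t]$.

$(3)$ Choose a splitting $\cO_S\subset\cO_\cV/t$, and let $\cO'\subset\cO_\cV$ be its preimage. In \eqref{local} we may take $P\to\cO_\cV$ to lift the splitting. Then $\cO'=P\oplus Pt^{m+1}y$, and $\cO'/t^{m+1}\cO_\cX$ defines $S_{m+1}$.
\end{proof}

The following criterion will be used throughout the next section.

\begin{proposition}\label{criterion}
Let $L$ be ample on $S$ and let $\xi\in H^1(\Omega_S)$.
\begin{itemize}
\item[$(1)$] Let $S$ be admissible and let $\cX$ be a formal smoothing of a $K$-trivial cover of $S$. If $g_L=0$ and \eqref{lead} holds for some $m\geq1$ and $c\in k^*$, then $(\wS_\xi,L)$ is smoothable.
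\item[$(2)$] Let $S$ and $\cX$ be as in the first sentence of $(1)$. If $g_M=0$ for all $M$, then $\cX$ is projective, and its geometric generic fibre is a smooth $K$-trivial cover of a surface $S'$ of which $S$ is a limit.
\item[$(3)$] Let $p\neq2$. If $(\wS_\xi,L)$ is smoothable, then $S$ is admissible and there is an $\cX$ satisfying all the conditions of $(1)$.
\end{itemize}
\end{proposition}

\begin{proof}
$(1)$ Suppose that $\pi$ extends to order $n<m$. The associated carpet has a class that vanishes on $\Pic(S)$, by Lemma \ref{pinching} $(1)$. This class is zero, so $\pi$ extends to order $n+1$. Hence $\pi$ extends to order $m$, and the associated carpet is $\wS_\xi$. Lemma \ref{pinching} $(2)$ gives the smoothing.

$(2)$ The same induction extends $\pi$ compatibly to all orders. An ample line bundle on $S$ extends too, so we obtain a double cover $\cX\to\mathcal S$ of projective $R$-schemes with $\mathcal S$ smooth. The line bundle $\cO_\cX/\cO_{\mathcal S}$ extends $K_S$, so it is $K_{\mathcal S/R}$.

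$(3)$ Let $\cV$ be the completion of a smoothing along its special fibre. Locally the carpet splits, so $\cO_\cV=P[z]/(z^2-h)$ with $P$ as above and $0\neq h\in tP$. After adjoining a square root of $t$ and renaming it $t$, we have $h=t^{2m}f$ with $m\geq 1$ and $f\notin tP$. Put $y=z/t^m$.

The ring $P[y]/(y^2-f)$ is reduced modulo $t$, so it is the integral closure of $\cO_\cV$ in $\cO_\cV[1/t]$. These rings therefore glue to a sheaf $\cO_\cX$. The integer $m$ does not depend on the open set, because $t^m$ generates the annihilator in $R$ of $\cO_\cX/\cO_\cV$. Setting $\cO_{S_m}=\cO_\cV/t^m\cO_\cX$, we recover \eqref{pinch} and \eqref{local}. As before, $\cO_X/\cO_S$ is the conormal bundle of the carpet. So the special fibre $X$ is a $K$-trivial cover, and we conclude by Lemmas \ref{adm} and \ref{pinching}.
\end{proof}

\section{Smoothable and non-smoothable K3 carpets}

To apply Proposition \ref{criterion} we need families in which the elements $g_M$ can be prescribed. Let $S$ be admissible, and let $L_1,\dots,L_\rho$ give a basis of $\Pic(S)/p\Pic(S)$. For a deformation of a $K$-trivial cover $X$ over $A$, put $g_i=g_{L_i}$ and $\fg=(g_1,\dots,g_\rho)$. The $L_i$ generate a subgroup of finite index prime to $p$. So $\fg$ contains every $g_M$, and it does not depend on the basis. The map $M\mapsto g_M$ is additive modulo $\fg^2$.

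\begin{definition}
The deformation is good if $A=k[[u_1,\dots,u_r,g_1,\dots,g_\rho]]$ is a power series ring in the indicated variables and one of the following holds.
\begin{itemize}
\item[$(a)$] $X$ is smooth. In this case we put $\delta=1$.
\item[$(b)$] $r=1$ and the Jacobian ideal contains a power of $u_1$. In this case we put $\delta=u_1$.
\end{itemize}
\end{definition}

An arc $A\to R$ on which $\delta\neq0$ gives a formal smoothing of $X$.

\begin{lemma}\label{good}
Suppose that a good deformation is given, and let $L$ be ample on $S$.
\begin{itemize}
\item[$(1)$] If $L\notin p\Pic(S)$, then $(\wS_\xi,L)$ is smoothable whenever $\xi(L)=0$. In particular $\Sp(S)\subset\Sm(S)$.
\item[$(2)$] Let $L\in p\Pic(S)$, and suppose that $g_L$ is divisible by an element $h\in\fm_A\setminus\fg$ prime to $\delta$. Then $(\wS_\xi,L)$ is smoothable for every $\xi$.
\item[$(3)$] In case $(a)$, if $\Ha\in\fm_A\setminus\fg$, then every polarized K3 carpet on $S$ is smoothable.
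\end{itemize}
\end{lemma}

\begin{proof}
$(1)$ Choose the basis so that $L_1=L$. Apply Proposition \ref{criterion} to the arc $u_j=t$, $g_i=t\xi(L_i)$. The last assertion holds because every class of $\Pic(S)/p\Pic(S)$ has an ample representative.

$(2)$ Substitute $g_i=w\xi(L_i)$ in $h$, where $w$ is a new variable. The result $h_\xi\in k[[u,w]]$ is not a unit. It is not divisible by $w$, since $h\notin\fg$. In case $(b)$ we have $h(0,g)\neq0$, so $h_\xi$ is not divisible by $u_1$ for general $\xi$. Hence for general $\xi$ the hypersurface $h_\xi=0$ contains an arc on which $w\delta\neq0$. On this arc $g_L=0$, and \eqref{lead} holds with $m$ the order of $w$. Thus $(\wS_\xi,L)$ is smoothable for general $\xi$. By Lemma \ref{closed} $(1)$ it is smoothable for all $\xi$.

$(3)$ By $(1)$ we may assume $L=pM$. The element $h=\psi(g_M)$ divides $g_L$ and is congruent to $\Ha$ modulo $\fg$. So $(2)$ applies.
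\end{proof}

\subsection{Smoothings of K3 carpets on K3 quotients}

We recall three facts on a K3 surface $X$ in any characteristic (see \cite{Del}, \S1). Its universal deformation over the Witt ring $W(k)$ has a smooth base of relative dimension $20$. For a non-trivial line bundle $M$, the element $g_M$ is not divisible by $p$. Finally, let $A$ be the universal deformation ring over $k$, and identify its tangent space with $H^1(\Omega_X)$ by means of a $2$-form. Then the linear term of $g_M$ is $\theta\mapsto\theta\cdot c_1(M)$, up to a non-zero constant independent of $M$.

Consequently, the universal deformation over $k$ of a smooth $K$-trivial cover is good as soon as $\pi^*:H^1(\Omega_S)\to H^1(\Omega_X)$ is injective. This holds for odd $p$, because $\pi^*$ doubles the intersection form. The computation of the initial form of $\Ha$ in the next lemma is due to Ogus (see \cite{O}, and also \cite{GK}).

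\begin{lemma}\label{hasse}
Let $p\neq2$, let $X$ be a smooth non-ordinary $K$-trivial cover of $S$, and let $A$ be as above. If $\rho\leq19$, then $\Ha\notin\fg$. If $\rho=20$, then the initial form of $\Ha$ is a non-zero multiple of $\theta\mapsto\theta^2$.
\end{lemma}

\begin{proof}
Let $U\subset H^1(\Omega_X)$ be the orthogonal complement of $\pi^*H^1(\Omega_S)$. It is non-degenerate of dimension $20-\rho$, and it is the tangent space of the smooth subscheme $\fg=0$.

Let $\omega$ generate the relative $2$-forms of the universal family $\cX$. The $p$-th power map $\cO_\cX\to\Omega^\bullet_{\cX/A}$ sends a generator of $H^2(\cO_\cX)$ to a class $\gamma\in H^2_{\rm dR}(\cX/A)$. This class is horizontal for the Gauss--Manin connection, and $\Ha=\langle\gamma,\omega\rangle$ up to a unit.

The value $\gamma_0$ of $\gamma$ at the closed point is non-zero, because the conjugate spectral sequence of a K3 surface degenerates. Since $X$ is not ordinary, $\gamma_0$ lies in the step $F^1$ of the Hodge filtration. Let $\bar\gamma$ be its image in $H^1(\Omega_X)$. The covering involution acts by $-1$ on $H^2(\cO_X)$, hence on $\bar\gamma$. Therefore $\bar\gamma\in U$.

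The linear term of $\langle\gamma,\omega\rangle$ is $\theta\mapsto\langle\gamma_0,\nabla_\theta\omega\rangle=\bar\gamma\cdot\theta$. If $\bar\gamma\neq0$, then $\rho\leq 19$ and this term is non-zero on $U$.

If $\bar\gamma=0$, then $\gamma_0=c\,\omega_0$ with $c\neq0$. Differentiating $\langle\omega,\nabla_j\omega\rangle=0$ gives, at the closed point,
\[
\partial_i\partial_j\langle\gamma,\omega\rangle=c\,\langle\omega,\nabla_i\nabla_j\omega\rangle=-c\,\langle\nabla_i\omega,\nabla_j\omega\rangle .
\]
So the initial form is $-c\,\theta^2/2$. It is non-zero on $U$ unless $U=0$.
\end{proof}

\begin{theorem}\label{quotients}
Let $p\neq2$ and let $X$ be a smooth $K$-trivial cover of $S$.
\begin{itemize}
\item[$(1)$] We have $\rho\leq20$ and $\Sp(S)\subset\Sm(S)$.
\item[$(2)$] If $X$ is not ordinary and $\rho\leq19$, then every polarized K3 carpet on $S$ is smoothable.
\item[$(3)$] If $X$ is not ordinary and $\rho=20$, then $Q(S)\subset\Sm(S)$.
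\item[$(4)$] Suppose that a deformation of $X$ satisfies the conditions of Proposition \ref{criterion} $(1)$ with $\xi\notin\Sp(S)$. Then $X$ is not ordinary, and if $\rho=20$ then $\xi^2=0$.
\end{itemize}
\end{theorem}

\begin{proof}
The universal deformation is good, so $(1)$ and $(2)$ follow from Lemmas \ref{good} and \ref{hasse}.

$(3)$ Let $\xi^2=0$ and let $M$ be ample. Since $p\geq3$, the element $\psi(g_M)$ has the same initial form as $\Ha$. By the formal Morse lemma, it equals this quadratic form after a change of coordinates tangent to the identity. Hence $\psi(g_M)=0$ contains an arc with tangent vector $\pi^*\xi$. Apply Proposition \ref{criterion} with $L=pM$ and $m=1$.

$(4)$ Write $L=p^nM$ with $M\notin p\Pic(S)$. Then $\xi(M)\neq0$, so $g_M$ has order $m$. By Lemma \ref{torsion}, $\Ha\in(t^{pm})$, and $X$ is not ordinary. If $\rho=20$, the $g_i$ are coordinates on the universal deformation space. The leading term of the classifying arc is then a non-zero multiple of $t^m\pi^*\xi$. By Lemma \ref{hasse}, the coefficient of $t^{2m}$ in $\Ha$ is a non-zero multiple of $\xi^2$. Since $pm>2m$, we get $\xi^2=0$.
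\end{proof}

\begin{corollary}\label{coble}
Theorem \ref{C} holds.
\end{corollary}

\begin{proof}
When $h^0(-2K_S)=1$, the surface $X$ is the only $K$-trivial cover of $S$. Combine Theorem \ref{quotients} with Proposition \ref{criterion} $(3)$.
\end{proof}

\begin{remark}
All three cases occur. The Kummer surface of a product of two elliptic curves covers an Enriques surface, and it is ordinary exactly when both curves are. This gives $(1)$ and $(2)$ for every odd $p$.

For an example with $\rho=20$, take $f=xyz(x-y)(y-z)(z-x)$. Blow up the three double points and the four triple points of this plane sextic. Then blow up the twelve points where the six lines meet the exceptional curves over the triple points. On the resulting surface, $|-2K_S|$ consists of one curve, a disjoint union of ten $(-4)$-curves. Put $n=(p-1)/2$. The Hasse invariant of the cover is the coefficient of $(xyz)^{p-1}$ in $f^n$, which is $\pm\sum_j(-1)^j\binom nj^3$. By Dixon's identity this is $0$ for odd $n$ and $\pm(3n/2)!/((n/2)!)^3$ for even $n$. So $\Sm(S)=\Sp(S)$ if $p\equiv1\pmod 4$, and $\Sm(S)=\Sp(S)\cup Q(S)$ if $p\equiv3\pmod4$.
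\end{remark}

The obstruction found in the ordinary case disappears in mixed characteristic.

\begin{proposition}\label{mixed}
Let $p\neq2$ and suppose that $S$ has a smooth ordinary $K$-trivial cover. Then every K3 carpet on $S$ is the special fibre of a flat projective scheme, over a discrete valuation ring of characteristic zero, whose generic fibre is a K3 surface.
\end{proposition}

\begin{proof}
The universal deformation ring over $W(k)$ is $W(k)[[u,g_1,\dots,g_\rho]]$. If $\xi=0$, set $u=g=0$ and apply Lemma \ref{pinching} with $t=p$ and $m=1$.

Otherwise choose an ample $M$ with $\xi(M)\neq0$. Map to $W(k)[[t]]$ by $u=0$ and $g_i=t\lambda_i$, where $\lambda_i$ lifts $\xi(L_i)$. Then $g_M$ is $t$ times a unit. The series $e=g_{pM}/g_M$ has constant term $p$. By \eqref{psi}, it is congruent modulo $p$ to $t^{p-1}$ times a unit. Hence $W(k)[[t]]/(e)$ is a discrete valuation ring of characteristic zero with uniformizer $t$, over which $pM$ extends. Apply Lemma \ref{pinching} with $m=1$.
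\end{proof}

\subsection{Smoothings of K3 carpets on rational surfaces with $K^2>0$}

In this subsection $p$ is arbitrary. Let $\beta$ generate $H^2(K_S)$. Define a linear form
\[
\tau:H^0((1-p)K_S)\to k\qquad\text{by}\qquad\sigma\beta^p=\tau(\sigma)\beta .
\]
By duality, $S$ is Frobenius split if and only if $\tau\neq0$. If $s\in H^0(-K_S)$ defines a smooth curve $E$, then $H^1(\cO_E)\cong H^2(K_S)$ and $\tau(s^{p-1})$ is the Hasse invariant of $E$. For odd $p$, the Hasse invariant of the cover $y^2=f$ is $\tau(f^{(p-1)/2})$. For $p=2$ and $a\in H^0(-K_S)$, that of the cover $y^2+ay=f$ is $\tau(a)$.

We use the following facts, valid in all characteristics (see \cite{Dem}). If $-K_S$ is nef and big, then $H^1(nK_S)=0$ for all $n\in\mathbb Z$. On a del Pezzo surface of degree at least two, $-2K_S$ is very ample. In degree one, $|-2K_S|$ defines a double cover of a quadric cone. For odd $p$, this cover is ramified at the base point of $|-K_S|$ and along a smooth curve that misses this point.

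\begin{lemma}\label{delpezzo}
Let $S$ be a del Pezzo surface such that $|-K_S|$ contains an ordinary elliptic curve $E$ and a supersingular elliptic curve $E'$. Then every polarized K3 carpet on $S$ is smoothable.
\end{lemma}

\begin{proof}
We first construct a smooth non-ordinary $K$-trivial cover whose universal deformation is good.

Let $p$ be odd, and write $|-2K_S|=\PP^n$. Stratify $S$ by the rank $j$ of the differential of the morphism given by $|-2K_S|$. By the description above, every irreducible component $\Sigma$ of the stratum of rank $j$ has dimension $j$ and meets $E$. The members of $|-2K_S|$ singular at a given point of $\Sigma$ form a linear space of codimension $j+1$. So the members singular at some point of $\Sigma$ form an irreducible set of dimension at most $n-1$, and this set contains $2E$. Thus every irreducible component of the discriminant is a proper subset containing $2E$. The hypersurface $\tau(f^{(p-1)/2})=0$ misses $2E$, so it is not contained in the discriminant. This gives the cover.

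Let $p=2$, and let $a$ define $E'$. Since $H^1(-K_S)=0$, we can choose $f\in H^0(-2K_S)$ whose restriction to $E'$ has simple zeros. In local coordinates $(a,v)$ along $E'$, the surface $X:y^2+ay=cf$ with $c\in k^*$ can be singular only over points where
\[
a=0,\qquad \partial f/\partial v=0,\qquad c\,(\partial f/\partial a)^2=f .
\]
The first two equations define a finite set on which $f\neq0$. Hence $X$ is smooth for general $c$. It is not ordinary, because $\tau(a)=0$.

The sheaf $\Omega_{X/S}$ is the cokernel of $a:\pi^*(2K_S)\to\pi^*K_S$. It has no sections, since $H^0(\pi^*K_S)=0$ and $H^1(\pi^*(2K_S))=H^1(2K_S)\oplus H^1(3K_S)=0$. Therefore $H^1(\pi^*\Omega_S)\to H^1(\Omega_X)$ is injective. Its source contains $H^1(\Omega_S)$ as a direct summand, so the universal deformation is good.

In both cases, vary the equation of the cover while keeping $S$ fixed. The ideal $\fg$ vanishes on this deformation. Its Hasse invariant is a non-zero polynomial, because $E$ is ordinary. Hence $\Ha\notin\fg$, and Lemma \ref{good} $(3)$ applies.
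\end{proof}

As in \cite{GP} and \cite{BMR}, the remaining surfaces are reached by degenerating the support.

\begin{theorem}\label{rational}
Let $\wS$ be a K3 carpet on a rational surface $S$ with $K_S^2>0$. Then $(\wS,L)$ is smoothable for every ample $L$. If $\wS\subset\PP^N$ and $H^1(\cO_{\wS}(1))=0$, then $\wS$ is smoothable inside $\PP^N$.
\end{theorem}

\begin{proof}
The hypothesis of Lemma \ref{delpezzo} holds for $\PP^1\times\PP^1$, in which every elliptic curve embeds anticanonically. It also holds for the blow-up of $\PP^2$ at no more than eight general points. Indeed, the cubics through eight general points form a general line in $\PP^9$. Such a line meets both the open set of smooth ordinary cubics and the codimension one locus of smooth supersingular cubics.

If $S\neq\PP^2$, then $S$ is obtained from some $\FF_e$ by at most seven blow-ups. Deform $\FF_e$ over $R$ to $\FF_0$ or $\FF_1$, and blow up successively sections through the given points. In a smooth $R$-scheme, the sections through a given closed point are Zariski dense in the generic fibre. So the blown-up points of the generic fibre can be taken general. Thus $S$ is a limit of a surface as in Lemma \ref{delpezzo}, and the first assertion follows from Lemma \ref{closed} $(2)$.

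For the second assertion, the vanishing of $H^1$ lets us lift the sections that define the embedding to a smoothing of $(\wS,\cO_{\wS}(1))$.
\end{proof}

\subsection{Smoothings of K3 carpets on surfaces without vector fields}

The cover produced by Proposition \ref{criterion} $(3)$ may be non-normal or reducible, and its deformations may be obstructed. We get around this by regluing a given smoothing. The first-order regluings contract $(1,1)$-classes with the Poisson structure, an idea taken from Hitchin's work on complex Poisson manifolds (see \cite{Hi}). In place of the exponential map we use a Jacobian criterion for the integrability of derivations (compare \cite{N}, \S2.2).

\begin{proposition}\label{reglue}
Let $p\neq2$ and $H^0(T_S)=0$. Let $\cX$ be a formal smoothing of a $K$-trivial cover $X$ of $S$. Then $\cX$ is the restriction to $s=0$ of a good deformation over $A=R[[s_1,\dots,s_\rho]]$ with $\delta=u_1=t$.
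\end{proposition}

\begin{proof}
The surface $S$ is admissible by Lemma \ref{adm}. Locally $\cX$ is a hypersurface $\varphi=y^2-f=0$ in a smooth formal $R$-scheme with \'etale coordinates $x_1,x_2,x_3=y$. The Jacobian ideal $J\subset\cO_\cX$ is generated by the partial derivatives $\varphi_i$. Let $\Omega$ be the sheaf of continuous differentials of $\cX/R$, and let $\cT$ be its dual.

\smallskip
\emph{Step 1: $H^2(\Omega)=0$, and $H^1(\Omega)\to H^1(\Omega_X)$ is surjective.}
A global derivation $D$ of $\cO_X$ restricts on $\cO_S$ to an element of $H^0(T_S)\oplus H^0(T_S\otimes K_S)$. This group is zero, as $T_S\otimes K_S=\Omega_S$. Then $2yD(y)=0$, and $D=0$ because $y$ is not a zero divisor. By Serre duality, $H^2(\Omega_X)=\operatorname{Hom}(\Omega_X,\cO_X)^*=0$.

Locally $\Omega$ is the cokernel of $d\varphi:\cO_\cX\to\cO_\cX^3$, which is injective modulo $t$. So $\Omega$ is flat over $R$. Both claims now follow from the sequence $0\to\Omega\xrightarrow{t}\Omega\to\Omega_X\to0$ and Nakayama's lemma.

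\smallskip
\emph{Step 2: integrable derivations.}
The relative dualizing sheaf of $\cX$ extends $\cO_X$, so it is trivial. The canonical map $\bigwedge^2\Omega\to\omega_{\cX/R}\cong\cO_\cX$ gives a map $\vartheta:\Omega\to\cT$. Locally, up to a unit,
\[
\vartheta(\alpha)(b)=\frac{\alpha\wedge db\wedge d\varphi}{dx_1\wedge dx_2\wedge dx_3}.
\]
Thus $\vartheta$ is an isomorphism over the smooth locus of $X$, and each derivation $D=\vartheta(\alpha)$ takes values in $J$.

We claim that locally $1+wD$ extends to an $R$-algebra homomorphism $\cO_\cX\to\cO_\cX[[w]]$. We look for one of the form $x_i\mapsto x_i+\sum_{n\geq1}x_{i,n}w^n$, with $x_{i,1}=D(x_i)$ and all $x_{i,n}\in J$. The only condition is that $\varphi$ be sent to zero, and this holds modulo $w^2$. For $n\geq2$, Taylor's formula with divided derivatives shows that the coefficient of $w^n$ in the image of $\varphi$ is $\sum_i\varphi_ix_{i,n}+e_n$. Here $e_n\in J^2$ depends only on the earlier choices. So we can choose $x_{i,n}\in J$ to make this coefficient vanish, which proves the claim.

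\smallskip
\emph{Step 3: regluing.}
For $n\geq1$, let $\cG_n$ be the sheaf on $X$ of $A$-algebra automorphisms of $\cO_\cX[[s]]$ that are the identity modulo $(s)^n$. There are central extensions of sheaves of groups
\[
1\to\cG_n/\cG_{n+1}\to\cG_1/\cG_{n+1}\to\cG_1/\cG_n\to1 .
\]
Put $F_n=(s)^n/(s)^{n+1}$, a finite free $R$-module. The kernel $\cG_n/\cG_{n+1}$ is a subsheaf of $\cT\otimes_RF_n$. Substituting monomials of degree $n$ for $w$ in Step 2, we see that it contains the image of $\Omega\otimes_RF_n$. The quotient by this image is supported on the singular locus of $X$, which has dimension at most one. Step 1 and Grothendieck's vanishing theorem for abelian sheaves give $H^2(X,\cG_n/\cG_{n+1})=0$. Hence every torsor under $\cG_1/\cG_n$ lifts to a torsor under $\cG_1/\cG_{n+1}$ (see \cite{Gi}, Chapter IV).

Lift $c_1(\pi^*L_i)$ to $\alpha_i\in H^1(\Omega)$. Start with the torsor under $\cG_1/\cG_2$ of class $\sum s_i\vartheta(\alpha_i)$, and lift it successively. Twisting the sheaves $\cO_\cX[s]/(s)^n$ by these torsors gives a formal deformation of $X$ over $A$ that restricts to $\cX$ at $s=0$. Modulo $(s)^n$ it is locally isomorphic to the trivial deformation of $\cX$. Choose $l$ with $t^l\in J$. Then $t^l$ lies in the Jacobian ideal of the new family modulo every $(s)^n$. By Krull's intersection theorem, it lies in that ideal.

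\smallskip
\emph{Step 4: the elements $t,g_1,\dots,g_\rho$ generate $\fm_A$.}
At the closed point, $\partial g_j/\partial s_i$ is the obstruction to extending $\pi^*L_j$ along the locally trivial first-order deformation $\vartheta(c_1(\pi^*L_i))$ of $X$. Up to a common non-zero constant, this is the image of $c_1(L_i)c_1(L_j)$ under the pullback $H^2(K_S)\to H^2(\omega_X)$. This map is an isomorphism, because its composition with the trace is multiplication by $2$. So the matrix $(\partial g_j/\partial s_i)$ is a non-zero multiple of $(L_i\cdot L_j)$, which is invertible modulo $p$.
\end{proof}

\begin{theorem}\label{classification}
Theorem \ref{B} holds.
\end{theorem}

\begin{proof}
Suppose that $S$ is a limit of a K3 quotient. Then $H^0(-2K_S)\neq0$ by semicontinuity, so $S$ is admissible. Theorem \ref{quotients} $(1)$ and Lemma \ref{closed} $(2)$ give $\rho\leq20$. Lemma \ref{good} $(1)$, applied on the K3 quotient to bundles that are ample on $S$, and Lemma \ref{closed} $(2)$ give $\Sp(S)\subset\Sm(S)$. This part does not use the hypothesis $H^0(T_S)=0$.

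Conversely, let $(\wS_\xi,L)$ be smoothable. Take $X$ and $\cX$ from Proposition \ref{criterion} $(3)$, and take the good deformation over $A=k[[t,g_1,\dots,g_\rho]]$ from Proposition \ref{reglue}. Its restriction to $A/\fg=R$ is a formal smoothing on which all the $g_M$ vanish. By Proposition \ref{criterion} $(2)$, its geometric generic fibre $X'$ covers a K3 quotient $S'$ of which $S$ is a limit.

Now assume $\xi\notin\Sp(S)$. We must show that $\Sm(S)=H^1(\Omega_S)$ if $\rho\leq19$, and that $\xi\in Q(S)\subset\Sm(S)$ if $\rho=20$.

Let $\rho\leq19$. If $\Ha\in\fg$, then $X'$ is not ordinary, and we conclude by Theorem \ref{quotients} $(2)$ and Lemma \ref{closed} $(2)$. Suppose then that $\Ha\notin\fg$. Write $L=p^nM$ with $M\notin p\Pic(S)$. On $\cX$ we have $g_L=0$, and $g_M\neq0$ by \eqref{lead}. By Lemma \ref{torsion} there is an ample $M'=p^jM$ such that $\psi(g_{M'})\in A$ vanishes on the arc $s=0$. This element is congruent to $\Ha$ modulo $\fg$, so it does not lie in $\fg$. Write it as $t^bh$ with $h$ prime to $t$. Then $h\notin\fg$, and $h$ vanishes on the arc $s=0$, so $h$ is not a unit. Lemma \ref{good} $(2)$, applied to $pM'$, shows that all K3 carpets on $S$ are smoothable.

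Let $\rho=20$. By Theorem \ref{quotients} $(3)$ and $(4)$, it suffices to show that $X$ is smooth. We may take $L_1$ ample. The universal deformation of $X'$ is good with $r=0$, so $(X',L_1,\dots,L_{20})$ has no non-trivial deformations. It is therefore defined over $k$. Indeed, spread it out over a $k$-variety. By rigidity it is isomorphic to the general fibre of this family, and hence to the fibre over some $k$-point.

Embed by a large multiple of $L_1$. The Hilbert point of $X$ then lies in the closure of the orbit of a smooth surface under the projective linear group. Its stabilizer is finite, since $X$ has no vector fields by Step 1 above. Orbits in the boundary of an orbit have smaller dimension, so the two orbits coincide and $X$ is smooth.
\end{proof}

\begin{remark}
For odd $p$, the bound $K_S^2>0$ in Theorem \ref{rational} is sharp. Let $S$ be the blow-up of $\PP^2$ at nine general points, so that $H^0(T_S)=0$ and $h^0(-2K_S)=1$. If $S$ is a limit of $S'$, then $h^0(-K_{S'})=h^0(-2K_{S'})=1$ by Riemann--Roch and semicontinuity. The only member of $|-2K_{S'}|$ is thus a double curve, and $S'$ is not a K3 quotient. Hence no K3 carpet on $S$ is smoothable.
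\end{remark}

\section{Hilbert points of K3 carpets in characteristic $p$}

We finish with the analogue of \cite{BMR}, Theorems 5.1 and 5.2. By \eqref{pic}, the next theorem is equivalent to parts $(2)$ and $(3)$ of Theorem \ref{A}. Its hypotheses hold for every embedded K3 carpet on $\PP^2$ or $\FF_e$. These surfaces are toric, so they are Frobenius split and satisfy $H^1(H)=H^1(K_S+H)=0$ for ample $H$.

\begin{theorem}\label{hilbert}
Let $S$ be a rational surface with $K_S^2>0$, Frobenius split if $p\leq3$. Let $V=\wS_\xi\subset\PP^N$ satisfy $H^1(\cO_V(1))=0$, and put $H=\cO_S(1)$. Then the Hilbert point of $V$ is smooth if and only if $-K_S$ is nef and one of the following holds.
\begin{itemize}
\item[$(a)$] $H\notin p\Pic(S)$.
\item[$(b)$] $p\leq3$ and $H=pH_0$ with $\xi(H_0)\neq0$.
\end{itemize}
\end{theorem}

\begin{proof}
The scheme $V$ is a local complete intersection. Let $\cN$ be its normal bundle. Let $\cT^0,\cT^1$ be the cohomology sheaves of the tangent complex $T_{\PP^N}|_V\to\cN$, and let $T^i$ be its hypercohomology groups.

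\smallskip
\emph{Step 1: the groups $T^i$.}
Locally $\cO_V=\cO_S[y]/(y^2)$, and a first-order deformation has the form $y^2=\epsilon(ay+f)$. The derivations preserving the ideal $(y)$ form a successive extension of $T_S$, $\cO_S$ and $T_S\otimes K_S$. For odd $p$ these are all the derivations, and $\cT^1=\cO_S(-2K_S)$ by means of $f$. For $p=2$, the sheaf $\cT^0$ has the additional quotient $\cO_S(-K_S)$, and $a$ and $f$ give an exact sequence
\[
0\to\cO_S(-K_S)\to\cT^1\to\cO_S(-2K_S)\to0 .
\]
On a rational surface, all of these sheaves have vanishing $H^2$, by Serre duality. Hence $T^1\to H^0(\cT^1)$ is surjective, $T^2=H^1(\cT^1)$, and $T^3=0$.

If $-K_S$ is nef, then $H^1(-K_S)=H^1(-2K_S)=0$, so $T^2=0$. Otherwise, let $C$ be an integral curve with $K_S\cdot C>0$. By Riemann--Roch $-K_S$ is effective, so $-K_S-C$ is effective. Thus $H^2(-2K_S-C)=H^0(3K_S+C)^*=0$, and $H^1(-2K_S)$ surjects onto $H^1(-2K_S|_C)$. The latter is non-zero because $\chi(-2K_S|_C)<0$. Therefore $T^2=0$ if and only if $-K_S$ is nef.

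\smallskip
\emph{Step 2: the normal bundle.}
We have $H^2(\cO_V(1))=H^0(\cO_V(-1))^*=0$. The Euler sequence gives $H^1(T_{\PP^N}|_V)\cong H^2(\cO_V)=k$ and $H^2(T_{\PP^N}|_V)=0$. So $H^2(\cN)=0$, and there is an exact sequence
\begin{equation}\label{normal}
H^0(\cN)\to T^1\xrightarrow{\ o\ }k\to H^1(\cN)\to T^2\to0 .
\end{equation}
Since $H^1(\cO_V(1))=0$, the kernel of $o$ consists of the first-order deformations to which $\cO_V(1)$ extends.

By Theorem \ref{rational}, $V$ lies on a component of the Hilbert scheme whose general point is a K3 surface $Y$ with $H^1(\cO_Y(1))=0$. At $Y$, the Hilbert scheme is formally smooth over the deformation space of $(Y,\cO_Y(1))$, of relative dimension $(N+1)h^0(\cO_Y(1))-1$. That deformation space has dimension $19$, by the results of \cite{Del} recalled in Section 4. So the component has dimension
\[
(N+1)h^0(\cO_Y(1))+18=\chi(\cN_{Y/\PP^N})=\chi(\cN).
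\]
It follows that the Hilbert point of $V$ is smooth if and only if $H^1(\cN)=0$. By \eqref{normal} and Step 1, it remains to show that $o\neq0$ exactly in cases $(a)$ and $(b)$.

\smallskip
\emph{Step 3: the map $o$.}
If $H\notin p\Pic(S)$, choose $\eta\in H^1(\Omega_S)$ with $\eta(H)\neq0$. The carpet of class $\xi+\epsilon\eta$ is a first-order deformation of $V$ to which $\cO_V(1)$ does not extend. So $o\neq0$.

Let $H=pH_0$, and let $V'$ be a first-order deformation of $V$. Lift the transition functions of $H_0$ to units $v_{ij}$ on $V'$. Their coboundary is $1+c_{ijl}$ with $c_{ijl}\in(y,\epsilon)$. Modulo $\epsilon$, the cocycle $c$ represents $\pm\xi(H_0)\in H^2(K_S)$. The units $v_{ij}^p$ have coboundary $1+c_{ijl}^p\equiv1\pmod\epsilon$, so they lift transition functions of $\cO_V(1)$. The obstruction to extending $\cO_V(1)$ to $V'$ is therefore the image of $\pm\xi(H_0)$ under the additive map of sheaves
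\[
K_S\to\cO_V,\qquad by\mapsto b^py^p/\epsilon .
\]
This image is zero if $\xi(H_0)=0$. It is also zero if $p\geq5$, since $y^4=0$ on $V'$.

Finally, let $p\leq3$ and $\xi(H_0)\neq0$. Choose $\sigma\in H^0((1-p)K_S)$ with $\tau(\sigma)\neq0$. By Step 1, $\sigma$ is a section of $\cT^1$, and it comes from a first-order deformation $V'$. Locally $V'$ is given by $y^2=\epsilon\sigma y$ if $p=2$, and by $y^2=\epsilon\sigma$ if $p=3$. In both cases $y^p=\epsilon\sigma y$. The obstruction is then a non-zero multiple of $\tau(\sigma)\xi(H_0)^p$, so $o\neq0$.
\end{proof}

\end{document}
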